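\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem*{ThD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Rk}[Theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dr}{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\title{The optimal thresholds for algebraic hyperbolicity of orbifold hyperplane arrangements and Fermat covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

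\begin{document}
\maketitle

\begin{abstract}
We prove that the orbifold formed by $q$ very general hyperplanes of multiplicity $m$ in $\P^n$ is algebraically hyperbolic if and only if $q\geq 3n+2$ for $m=2$, $q\geq 2n+2$ for $m=3$, and $q\geq 2n+1$ for $m\geq4$. The same conditions decide whether all its subvarieties are of general type. As an application, we classify the algebraically hyperbolic very general Fermat covers in every dimension. The previous bounds for $2n+1$ hyperplanes required $m>2n+1$.
\end{abstract}

\section{Introduction}
\subsection{Hyperbolicity of orbifold hyperplane arrangements}

Let $H_1,\dots,H_q$ be hyperplanes in general position in $\P^n$, let $m\in\{2,3,\dots\}\cup\{\infty\}$, and put
\[D=H_1+\dots+H_q,\qquad \Delta=\Big(1-\frac1m\Big)D.\]
The pair $(\P^n,\Delta)$ is an orbifold in the sense of Campana \cite{Cam04}. For finite $m$ it is uniformized by its \emph{Fermat cover}, a smooth complete intersection of $q-n-1$ diagonal hypersurfaces of degree $m$ in $\P^{q-1}$. The basic problem is to decide for which triples $(n,q,m)$ these spaces are hyperbolic.

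Two cases are classical. For $n=1$ one needs five points if $m=2$, four if $m=3$ and three if $m\geq4$. For $m=\infty$ one needs $2n+1$ hyperplanes (see \cite{Kob98}). In between, value distribution theory gives the following.

\begin{Theo}[Nochka \cite{Noc83}, see \cite{Rou10}]
If $q\geq 2n+1$ and $m>qn/(q-n-1)$, then $(\P^n,\Delta)$ is Kobayashi-hyperbolic.
\end{Theo}

Another approach goes through the positivity of the orbifold cotangent bundle. It was developed by Darondeau and Rousseau \cite{DR20}, and then sharpened by D\'erand.

\begin{Theo}[D\'erand \cite{Der24}]
For a general arrangement with $q\geq4n-2$ and $m\geq2n$, the orbifold cotangent bundle is ample modulo boundary, and the Fermat cover is Kobayashi-hyperbolic.
\end{Theo}

Neither statement applies when $m\leq n$. Darondeau and Rousseau ask in \cite{DR20} when a general complete intersection of Fermat type is Kobayashi-hyperbolic. This paper settles the algebraic form of their question.

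\begin{Def}\label{def:induced}
Let $Y$ be a smooth projective variety of positive dimension and let $f:Y\to\P^n$ be generically finite onto its image. Discard the hyperplanes containing $f(Y)$. For a prime divisor $E\subset Y$, let $t_i=\ord_Ef^*H_i$, and let $\mu_E$ be the minimum of $1$ and of the numbers $t_i/m$ with $t_i>0$. The \emph{induced orbifold divisor} is
\[\Delta_Y=\sum_E(1-\mu_E)E.\]
We say that $Y$ is \emph{of orbifold general type} if $K_Y+\Delta_Y$ is big. The pair $(\P^n,\Delta)$ is \emph{algebraically hyperbolic} if there is $\varepsilon>0$ such that $2g(Y)-2+\deg\Delta_Y\geq\varepsilon\deg f^*H$ whenever $Y$ is a curve. Here $H$ is the hyperplane class.
\end{Def}

Thus $\Delta_Y$ is the smallest divisor for which $f$ is an orbifold morphism to a stratum of $(\P^n,\Delta)$. We call the arrangement \emph{generic} if it is defined by linear forms whose coefficients are algebraically independent over $\Q$. A very general arrangement is generic.

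\begin{Theo}[Chen \cite{Che04} for curves, Pacienza--Rousseau \cite{PR07}]\label{thm:PR}
For a very general arrangement and $m=\infty$, if $f(Y)\not\subset D$ has codimension $r$, then $K_Y+\Delta_Y-(q-n-1-r)f^*H$ is pseudo-effective.
\end{Theo}

It follows that $(\P^n,\Delta)$ is algebraically hyperbolic when $\deg\Delta>2n$. This requires $q>4n$ for $m=2$, $q>3n$ for $m=3$, and again $m>2n+1$ for $q=2n+1$.

Sharp results have recently been obtained for arbitrary, rather than diagonal, equations. Seo \cite{Seo26} classified the algebraically hyperbolic very general complete intersections. Guo, Hou and Xie \cite{GHX26a} proved that almost every hypersurface in the optimal range of degrees is Kobayashi-hyperbolic when the dimension is large, and likewise for complements. They also announce an extension of their method to orbifolds, which we have not seen.

\subsection{Results}
Throughout the introduction, $n\geq2$. Define
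\[q(n,m)=\begin{cases}3n+2&\text{if }m=2,\\ 2n+2&\text{if }m=3,\\ 2n+1&\text{if }m\geq4.\end{cases}\]
For $n=1$ this formula gives the classical numbers $5,4,3$.

\begin{ThA}[Theorem \ref{thm:main}]
For a generic arrangement, the following are equivalent:
\begin{enumerate}
\item $q\geq q(n,m)$;
\item $(\P^n,\Delta)$ is algebraically hyperbolic;
\item every $Y$ as in Definition \ref{def:induced} is of orbifold general type;
\item for every such $Y$, the divisor $K_Y+\Delta_Y-\frac1{44}f^*H$ is pseudo-effective.
\end{enumerate}
\end{ThA}

In particular, multiplicity four already gives the threshold of the logarithmic case, in every dimension. We also obtain an orbifold form of Theorem \ref{thm:PR}, valid for any number of hyperplanes.

\begin{ThB}[Proposition \ref{prop:two} and Corollary \ref{cor:five}]
For a generic arrangement, let $f(Y)\not\subset D$ have codimension $r$. Then
\[K_Y+\Delta_Y-(\deg\Delta-n-1-c\,r)f^*H\]
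is pseudo-effective, with $c=1/2$ if $m=2$, and with $c=1-2/m$ if $m\geq5$ and $r\geq2$.
\end{ThB}

For curves these inequalities are optimal (Remark \ref{rk:sharp}). For Fermat covers, Theorem A takes the following form.

\begin{ThC}[Theorem \ref{thm:fermat}]
Let $X\subset\P^{n+s}$ be a very general intersection of $s$ diagonal hypersurfaces of degree $m$. Then $X$ is algebraically hyperbolic if and only if all its subvarieties are of general type, if and only if
\[s\geq2n+1\ \ (m=2),\qquad s\geq n+1\ \ (m=3),\qquad s\geq n\ \ (m\geq4).\]
\end{ThC}

Combining this with the Green--Griffiths--Lang conjecture for surfaces, proved in the recent preprint \cite{GHX26b}, we answer the question of Darondeau and Rousseau for very general surfaces.

\begin{ThD}[Corollary \ref{cor:surfaces}]
The Fermat cover of a generic arrangement of $q$ lines in $\P^2$ is Kobayashi-hyperbolic if and only if $q\geq8$ for $m=2$, $q\geq6$ for $m=3$, and $q\geq5$ for $m\geq4$.
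\end{ThD}

For $n\geq3$ we do not prove Kobayashi-hyperbolicity. We show that $q\geq q(n,m)$ is necessary for it. For generic Fermat covers, sufficiency would follow from Theorem C and the Green--Griffiths conjecture.

The proofs belong to the variational method of Clemens, Ein and Voisin \cite{Cle86,Ein88,Voi96}. The comparison of ranks which produces a distinguished line comes from \cite{Voi96,CR04}, and Lemma \ref{lem:stationary} is a variant of Voisin's integrability argument. Increasing the dimension of the ambient space is the Grassmannian technique of \cite{RY22,CoR22}, and the use of the degree of a scroll follows \cite{CoR19}. We add three ingredients. The first is the deletion of a hyperplane, which lowers the canonical degree by only $1-1/m$. The second is a differential form on a variety of flags which takes the multiplicities into account (Proposition \ref{prop:line}). The third is a lower bound on $q$ when the distinguished line is replaced by a plane (Proposition \ref{prop:plane}).

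\subsection{Organization of the paper}
Section \ref{sec:proj} is about conormal spaces of families of pointed arrangements, and does not involve the multiplicities. In Section \ref{sec:pos} we bound $K_Y+\Delta_Y$ from below in terms of these spaces. Theorems A and B are proved in Section \ref{sec:orb}, and Theorems C and D in Section \ref{sec:app}.

\section{Some projective geometry}\label{sec:proj}
\subsection{Pointed arrangements and their conormal spaces}
Let $k=\overline\Q\subset\C$ and $V=k^{n+1}$, and regard $\P^n$ as the space of lines in $V$. The group $G=\GL(V)\times\mathbb G_m^q$ acts on
\[P=\P^n\times(V^*)^q,\]
the torus rescaling the linear forms. Let $K$ be an extension of $k$. A \emph{configuration} is a point $(x,\ell)=(x,\ell_1,\dots,\ell_q)\in P(K)$ such that the $\ell_i$ are in general position and none of them vanishes at $x$. By general position, the forms which occur in a non-trivial linear relation among the $\ell_i$ span $V_K^*$.

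Let $Z_0$ be the $k$-Zariski closure of $(x,\ell)$, and let $Z$ be the closure of $G\cdot Z_0$. If the coordinates of $g\in G$ are algebraically independent over $k(x,\ell)$, then $g\cdot(x,\ell)$ is a generic point of $Z$. By generic smoothness and equivariance, $Z$ is therefore smooth at $(x,\ell)$, and its tangent space there is the sum of the tangent spaces of $Z_0$ and of the orbit.

Denote by $\rho$ the codimension of $Z$ in $P$. Since $G$ is transitive on $\P^n$, the fibre $Z_x\subset(V^*)^q$ also has codimension $\rho$. Let
\[W\subset V_K^{\,q}\]
be the conormal space of $Z_x$ at $\ell$. Restriction identifies the conormal space of $Z$ with $W$, and $\dim W=\rho$. Write $\bar v$ for the class of $v\in V_K$ in $V_K/x$.

\begin{Lem}
Every $w=(w_1,\dots,w_q)\in W$ satisfies $\ell_i(w_i)=0$ for all $i$, and
\begin{equation}\label{eq:moment}
\sum_i\ell_i\otimes\bar w_i=0\quad\text{in }V_K^*\otimes V_K/x.
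\end{equation}
\end{Lem}
\begin{proof}
The first equations express invariance under the torus. If $v\in V_K$ and $\phi\in V_K^*$ vanishes on $x$, then $v\otimes\phi$ lies in the Lie algebra of the stabilizer of $x$. Hence $(\ell_i(v)\phi)_i$ is tangent to $Z_x$, that is, $\sum_i\ell_i(v)\phi(w_i)=0$.
\end{proof}

Define $\pi_i:W\to V_K/x$ by $\pi_i(w)=\bar w_i$. Since $\ell_i(x)\neq0$, we have $\pi_i(w)=0$ if and only if $w_i=0$. In particular $\bigcap_i\ker\pi_i=0$.

\begin{Def}
The \emph{rank} $\tau$ of the configuration is the largest rank of a $K$-linear combination of the $\pi_i$. Its \emph{span} $\Lambda\subset V_K$ is the subspace generated by $x$ and by all components of all elements of $W$. The configuration is \emph{of line type} if $\dim\Lambda=2$.
\end{Def}

\begin{Lem}\label{lem:rankone}
If $\rho\geq2$ and $\tau\leq1$, the configuration is of line type.
\end{Lem}
\begin{proof}
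Write the non-zero $\pi_i$ as $b_i\otimes\bar\lambda_i$, with $b_i\in W^*$. If $b_i$ and $b_j$ are independent, then $\bar\lambda_i$ and $\bar\lambda_j$ are proportional. The $b_i$ span $W^*$, so two of them are independent, and any other is independent of one of these two. Hence all the $\bar\lambda_i$ are proportional.
\end{proof}

\subsection{Deletion and extension}
The \emph{deletion} of the index $j$ is the configuration obtained by forgetting $\ell_j$. An \emph{extension} is the configuration in $V'=V\oplus k$ given by $x'=(x,0)$ and $\ell_i'=(\ell_i,\gamma_i)$, where $\gamma_1,\dots,\gamma_q\in K$ are algebraically independent over $k(x,\ell)$.

\begin{Lem}\label{lem:ops}
The deletion of $j$ replaces $W$ by $\ker\pi_j$. An extension replaces $W$ by its subspace $\ker\sum_i\gamma_i\pi_i$, of dimension $\rho-\tau$.
\end{Lem}
\begin{proof}
A deletion replaces $Z$ by the closure of its projection. By generic smoothness, the new conormal space consists of the $w\in W$ with $w_j=0$.

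For an extension, the new variety $Z'$ is the closure of $\GL(V')\cdot(Z\times\mathbb A^q)$. A tangent vector to $Z'_{x'}$ is thus the sum of a tangent vector to $Z\times\mathbb A^q$ and of the infinitesimal action of an endomorphism $M$ of $V'_K$, which must send $x$ into $V_K$. Such an $M$ is the sum of an endomorphism preserving $V_K$ and of a map $\phi:V_K\to K$ vanishing on $x$. The first acts tangentially to $Z\times\mathbb A^q$. The second fixes $x$ and moves $\ell_i$ by $-\gamma_i\phi$. Therefore
\[TZ'_{x'}=(TZ_x\oplus K^q)+\{(\gamma_i\phi)_i\ ;\ \phi(x)=0\}.\]
The annihilator of this space is $\ker\sum_i\gamma_i\pi_i$. Finally, the $\pi_i$ are defined over $k(x,\ell)$, so $\sum_i\gamma_i\pi_i$ has rank $\tau$.
\end{proof}

\subsection{Lines and planes}
We now differentiate $W$. In the proofs of this subsection we work near a general complex point of $Z$, where all the dimensions and ranks above keep their generic values, and we keep $x$ fixed. Let $w$ be a local holomorphic section of the conormal bundle of $Z_x$. The $1$-form $\sum_i\langle w_i,d\ell_i\rangle$ vanishes on $Z_x$, and so does its differential. Hence, if $\xi,\eta\in V^*_\C$ are tangent to $Z_x$ when placed in the $j$-th and $i$-th factor respectively, then
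\begin{equation}\label{eq:sym}
\eta(\dr_\xi w_i)=\xi(\dr_\eta w_j).
\end{equation}
Note that an element of $\Lambda^\perp$ is tangent to $Z_x$ in whichever factor it is placed.

\begin{Lem}\label{lem:stationary}
Assume that $x$ and the components of the elements of $\ker\pi_j$ span $\Lambda$. Then the derivative of $\Lambda$ vanishes along every tangent vector $\xi$ to $Z_x$ which lies in the $j$-th factor.
\end{Lem}
\begin{proof}
Take a local section $w$ such that $w_j$ vanishes at the given point. The derivatives of $w_j$ at this point lie in the $j$-th projection of $W$, on which $\xi$ vanishes. By \eqref{eq:sym}, $\eta(\dr_\xi w_i)=0$ for all $i$ and all $\eta\in\Lambda^\perp$. So $\dr_\xi w_i\in\Lambda$. These sections $w_i$ and the constant $x$ generate $\Lambda$.
\end{proof}

\begin{Prop}\label{prop:trdeg}
Assume that the configuration is of line type, that $\rho\geq2$, and that $(x,\ell)$ is a generic point of $Z$. Put $p_i=\Lambda\cap\ker\ell_i$. Then $k(x,\Lambda,p_1,\dots,p_q)$ has transcendence degree $q-n+1-\rho$ over $k(x,\Lambda)$.
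\end{Prop}
\begin{proof}
Each $\pi_j$ has rank at most $1$, hence a non-zero kernel, so Lemma \ref{lem:stationary} applies for every $j$. Consequently the differential of the rational map $\psi=(x,\Lambda,p_1,\dots,p_q)$ on $Z$ vanishes on $(\Lambda^\perp)^q$. It also vanishes on the orbit of the torus. The general fibre of $\psi$ thus has dimension at least $q(n-1)+q=qn$, and equality holds because $\ell_i$ vanishes on $p_i$. The image of $\psi$ has dimension $\dim Z-qn=n+q-\rho$. By equivariance it dominates the variety of flags $(x,\Lambda)$, which has dimension $2n-1$.
\end{proof}

\begin{Prop}\label{prop:plane}
Assume that $\rho\geq3$, that $\tau\leq2$, and that every $\pi_i$ has rank at most $1$. If neither the configuration nor any of its deletions is of line type, then $q\geq2n+\rho$.
\end{Prop}
\begin{proof}
Let $S$ be the set of indices with $\pi_i\neq0$. For $i\in S$, write $w_i=b_i(w)\lambda_i$ with $b_i\in W^*$ and $\lambda_i\in\Lambda$.

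We first show that $\dim\Lambda=3$. As $\tau\leq2$, there are no three indices for which both the $b_i$ and the $\bar\lambda_i$ are independent. The matroid intersection theorem \cite{Edm70} then gives a partition $S=S_1\sqcup S_2$ such that
\[\dim\langle b_i\rangle_{i\in S_1}+\dim\langle\bar\lambda_i\rangle_{i\in S_2}\leq2.\]
Suppose that $\dim\Lambda/x\geq3$. Since $\rho\geq3$ as well, neither part is empty, and both dimensions equal $1$. By Lemma \ref{lem:ops}, the deletion of any $j\in S_1$ is of line type, contrary to the hypothesis. So $\dim\Lambda=3$. Each $\ker\pi_j$ is non-zero and no deletion is of line type, so Lemma \ref{lem:stationary} applies for every $j$.

Let $T\subset V^*_\C\otimes\Lambda/x$ be the span of the tensors $\ell_i\otimes\bar\lambda_i$, $i\in S$. By \eqref{eq:moment}, $W$ embeds in the space of relations among these tensors. Hence $\dim T\leq q-\rho$, and it remains to prove that $\dim T\geq2n$.

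Fix $j\in S$ and place $\xi\in\Lambda^\perp$ in the $j$-th factor. For $i\in S$, any $\eta\in\lambda_i^\perp$ placed in the $i$-th factor is tangent to $Z_x$. By Lemma \ref{lem:stationary}, $\dr_\eta w_j\in\Lambda$ for every local section $w$. Now \eqref{eq:sym} gives $\eta(\dr_\xi w_i)=0$, so $\dr_\xi w_i$ is a multiple of $\lambda_i$. Differentiating \eqref{eq:moment} along $\xi$, we obtain
\[\xi\otimes\bar w_j=-\sum_{i\in S}\ell_i\otimes\dr_\xi\bar w_i\in T.\]
Thus $T$ contains $(\Lambda^\perp\oplus\C\ell_j)\otimes\bar\lambda_j$, which has dimension $n-1$.

Let $\phi$ be a non-zero linear form on $\Lambda/x$ vanishing on $\bar\lambda_j$. The map $\mathrm{id}\otimes\phi:T\to V^*_\C$ kills the subspace just found. Its image is spanned by the $\ell_i$ with $\phi(\bar\lambda_i)\neq0$. These forms satisfy a non-trivial relation by \eqref{eq:moment}, so they span $V^*_\C$. Hence $\dim T\geq(n-1)+(n+1)$.
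\end{proof}

\section{Positivity of the orbifold canonical divisor}\label{sec:pos}
\subsection{Conventions}\label{ss:conv}
Fix a generic arrangement defined by $\ell_1,\dots,\ell_q\in V_\C^*$, and a map $f:Y\to\P^n$ as in Definition \ref{def:induced}, with $f(Y)\not\subset D$. Let $K=\C(Y)$, let $x\in\P^n(K)$ be the point defined by $f$, and put
\[r=n-\dim Y,\qquad\delta=1-\frac1m,\qquad\kappa=q\delta-n-1.\]
We apply Section \ref{sec:proj} to the configuration $(x,\ell)$. The field $k(x,\ell)$ has transcendence degree at least $q(n+1)+\dim Y$. Therefore
\begin{equation}\label{eq:rho}
\rho\leq r\leq n-1.
\end{equation}

By \cite{BDPP13}, a divisor on $Y$ is pseudo-effective if and only if it has non-negative degree on the members of every covering family of irreducible curves. We fix the class $\alpha$ of such a curve, with $\alpha=[Y]$ when $Y$ is a curve, and compute all degrees against $\alpha$. Put
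\[e=f^*H\cdot\alpha,\qquad\chi=(K_Y+\Delta_Y)\cdot\alpha.\]
Our aim is to bound $\chi$ from below by a multiple of $e$.

A subspace $U\subset V_K$ defines a saturated subsheaf of $V\otimes\O_Y$, denoted by the same letter. Its \emph{height} is $h(U)=-\deg U\geq0$. We have $h(x)=e$, and $h(U\oplus U')\leq h(U)+h(U')$.

We always choose the elements $\gamma_i$ of an extension in $\C$. Deletions and extensions then come from maps of $Y$ to projective spaces with generic arrangements, and $e$ is unchanged. An extension lowers $\kappa$ by $1$ and preserves $\chi$. A deletion lowers $\kappa$ by $\delta$ and does not increase $\chi$. \emph{A lower bound for $\chi$ proved after these operations is thus valid before them.}

We may also translate $f$ and $\ell$ by an element of $G(\C)$ which is generic over $k(x,\ell)$. This changes none of our invariants. So in the proofs of this section we assume that $(x,\ell)$ is a generic point of $Z$.

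\subsection{Absolute differential forms}
Let $A=\Omega_{k(Z)/k}\otimes K\subset\Omega_{K/k}$ and $N=\dim A=\dim Z$. As $f$ is generically finite, $A$ maps onto $\Omega_{K/\C}$. Let $E\subset Y$ be a prime divisor, with local ring $R$ and uniformizer $t$. An element of $\Omega_{K/k}$ is \emph{regular} along $E$ if it lies in $\Omega_{R/k}$, and \emph{logarithmic} if it lies in $\Omega_{R/k}+R\,dt/t$.

\begin{Lem}\label{lem:forms}
There is a $K$-linear isomorphism from $\bigwedge^NA$ to the space of rational sections of $K_Y$ with the following property. Along any prime divisor, the image of $\theta_1\wedge\dots\wedge\theta_N$ is regular if all the $\theta_i$ are regular, and has at most a simple pole if they are all logarithmic.
\end{Lem}
\begin{proof}
Consider the exact sequence
\[0\longrightarrow\Omega_{\C/k}\otimes_\C\O_Y\longrightarrow\Omega_{Y/k}\longrightarrow\Omega_{Y/\C}\longrightarrow0.\]
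Choose a linear map $\Omega_{\C/k}\to\C^{N-\dim Y}$ which, after tensoring with $K$, is bijective on $A\cap(\Omega_{\C/k}\otimes K)$. Pushing out the sequence gives a vector bundle $\mathcal E$ with determinant $K_Y$, and $A$ maps isomorphically onto its generic fibre. Regular forms are sent to $\mathcal E\otimes R$, and logarithmic forms to $\mathcal E\otimes R+R\,dt/t$. Take exterior products.
\end{proof}

\subsection{Bounds from the conormal sheaf}

\begin{Prop}\label{prop:first}
The following inequalities hold, with $\sigma=h(\Lambda)$.
\begin{enumerate}
\item In all cases, $\chi\geq(\kappa-\rho\delta)e$.
\item If the configuration is of line type, then $\chi\geq\kappa e-\rho(e-\sigma)$.
\item If it is of line type and $\rho=1$, then $\chi\geq(\kappa-\delta)e+\sigma/2$.
\item If it is not of line type and $\rho=1$, then $\chi\geq(\kappa-1/2)e$.
\end{enumerate}
\end{Prop}
\begin{proof}
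Let $I\subset\{1,\dots,q\}$, and let $\mathcal D\subset P$ be the sum of the divisors $\{\ell_i(x)=0\}$ with $i\notin I$. It has simple normal crossings. View $\varphi=(f,\ell):Y\to P$ as a morphism of $k$-schemes, and put $\Gamma=(\varphi^*\mathcal D)_{\mathrm{red}}$. Let $\cN\subset\varphi^*\Omega_P(\log\mathcal D)$ be the saturated subsheaf whose generic fibre is the conormal space of $Z$.

The quotient by $\cN$ has generic fibre $A$. Its local sections are logarithmic along $\Gamma$ and regular elsewhere. Lemma \ref{lem:forms} gives
\[(K_Y+\Gamma)\cdot\alpha\geq(q-|I|-n-1)e-\deg\cN.\]
Since $\Delta_Y\geq\Gamma-\frac1m\sum_{i\notin I}f^*H_i$, it follows that
\begin{equation}\label{eq:first}
\chi\geq(\kappa-|I|\delta)e-\deg\cN.
\end{equation}

For $i\in I$, all vector fields along the $i$-th factor of $P$ are tangent to $\mathcal D$. So $w\mapsto w_i$ is a morphism of sheaves $\cN\to V\otimes\O_Y$. For every $i$, the fields along the $i$-th factor with values in $x^\perp$ are tangent to $\mathcal D$. So $\pi_i$ is a morphism $\cN\to(V\otimes\O_Y)/x$.

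(1) Choose $I$ with $|I|\leq\rho$ such that $W\to V_K^I$ is injective. Then $\cN$ embeds in a trivial bundle, and $\deg\cN\leq0$.

(2) Take $I=\emptyset$. A suitable choice of $\rho$ maps $\pi_i$ embeds $\cN$ in $(\Lambda/x)^{\oplus\rho}$, and $\deg\Lambda/x=e-\sigma$.

(3) Let $w$ span $W$. By \eqref{eq:moment}, the forms $\ell_i$ with $w_i\neq0$ are linearly dependent, so they have no common zero. Since $\ell_i(w_i)=0$, two of the $w_i$ span $\Lambda$. One of these two has height at least $\sigma/2$. For its index $i$ and $I=\{i\}$, we get $\deg\cN\leq-\sigma/2$.

(4) Take $I=\emptyset$. Two of the $\pi_i$ have distinct non-zero images. They embed $\cN^{\oplus2}$ in $U/x$ for some $U$ of dimension $3$. Hence $2\deg\cN\leq e-h(U)\leq e$.
\end{proof}

\subsection{The case of configurations of line type}
The second inequality above is weak when $\sigma$ is small, that is, when the line $\Lambda$ moves slowly. The next result is strongest in this situation.

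\begin{Prop}\label{prop:line}
Assume that the configuration is of line type and that $\rho\geq2$. With $\sigma=h(\Lambda)$, we have
\[\chi\geq\kappa e-\sigma-\Big(\rho\delta-\frac{n-1}m\Big)(e-\sigma).\]
\end{Prop}
\begin{proof}
By Proposition \ref{prop:trdeg}, there is a set $J$ of $q-n+1-\rho$ indices such that all the $p_i$ are algebraic over $k(x,\Lambda,(p_j)_{j\in J})$.

\emph{Construction of a form.} The variety $F$ of flags $(x,\Lambda)$ is covered by charts of the following kind. After a permutation of the basis $\epsilon_0,\dots,\epsilon_n$ of $V$, the flag is given by vectors
\[x=(1,*,\dots,*),\qquad y=(0,1,*,\dots,*),\]
whose $2n-1$ free entries form a system of coordinates $u$. In such a chart, put
\[a_i=\ell_i(x),\qquad a_i'=\ell_i(y),\qquad v_i=(\ell_i(\epsilon_2),\dots,\ell_i(\epsilon_n)).\]
These elements and $u$ generate $k(Z)$. The ratio $a_i'/a_i$ is a coordinate of $p_i$, so it is algebraic over
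\[K_1=k\big(u,(a_j,a_j')_{j\in J}\big).\]
Write $du$ and $dv_i$ for the exterior products of the differentials of the entries, and set
\[\omega=du\wedge\bigwedge_{j\in J}(da_j\wedge da_j')\wedge\bigwedge_{i\notin J}\frac{da_i}{a_i}\wedge\bigwedge_{i=1}^qdv_i.\]
The field $k(Z)$ is algebraic over the functions appearing here. Their number is $2n-1+|J|+qn=N$. So they form a transcendence basis, and $\omega$ is a non-zero element of $\bigwedge^NA$. We view it as a rational section of $K_Y$ by Lemma \ref{lem:forms}.

\emph{Change of chart.} The differentials of $u$ and of all the $a_i$ and $a_i'$ are combinations of the first three groups of factors of $\omega$. Suppose that a change of chart multiplies $x\wedge y$ by $\beta\in k(u)$. Modulo the differentials of $u$, it multiplies $da_j\wedge da_j'$ by $\beta$ and preserves $da_i/a_i$. The basis $(x,y,\epsilon_2,\dots,\epsilon_n)$ has determinant $\pm1$. So $dv_i$ is multiplied by $\pm\beta^{-1}$, modulo the differentials of $u$, $a_i$ and $a_i'$. Up to sign, the rule
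\[du\otimes(x\wedge y)^{|J|-q}\longmapsto\omega\]
is therefore independent of the chart. It defines a non-zero rational map from the pull-back of $K_F\otimes(\det\Lambda)^{|J|-q}$ to $K_Y$.

The variety $F$ is a $\P^1$-bundle over the Grassmannian, with relative tangent bundle $\mathrm{Hom}(x,\Lambda/x)$. So the pull-back of $K_F$ has degree $-(n+1)\sigma-(2e-\sigma)$. As $q-|J|=n-1+\rho$, we obtain
\begin{equation}\label{eq:global}
\chi=(\rho-1)\sigma-2e+\sum_E(\ord_E\omega+1-\mu_E)\,E\cdot\alpha,
\end{equation}
where $\ord_E\omega$ is computed in a chart whose coordinates $u$ are regular along $E$.

\emph{Local estimate.} In such a chart, all the $a_i$ and $a_i'$ are regular, and $\ord_Ea_i=t_i$. Let $z_i=\min(\ord_Ea_i,\ord_Ea_i')$ be the order of vanishing of $\ell_i|_\Lambda$ along $E$. We claim that
\begin{equation}\label{eq:local}
\ord_E\omega+1-\mu_E\geq\delta\sum_{j\in J}t_j-\frac1m\sum_{i\notin J}z_i.
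\end{equation}
The form $\omega$ is $\prod_{j\in J}a_j$ times a product of logarithmic forms. Hence $\ord_E\omega+1\geq\sum_{j\in J}t_j$. If $t_j>0$ for some $j\in J$, then $\mu_E\leq t_j/m$ and \eqref{eq:local} follows. If $t_j=0$ for all $j\in J$ and $\ord_E\omega\geq0$, it follows from $\mu_E\leq1$.

The remaining case is $\ord_E\omega=-1$. Then the restrictions to $E$ of the given generators of $K_1$ are algebraically independent over $k$. Indeed, suppose that they satisfy a relation $\Phi=0$, and choose it of minimal degree. Some partial derivative of $\Phi$ is then a unit along $E$. Up to a unit, we may replace the corresponding factor of $\omega$ by $d\Phi=\Phi\cdot d\Phi/\Phi$. This gives $\ord_E\omega\geq0$, a contradiction.

So $\ord_E$ is trivial on $K_1$, and hence on the algebraic closure of $K_1$ in $K$. In particular each $a_i'/a_i$ is regular along $E$, which means that $z_i=t_i$. Since $\omega$ has a pole, $t_i>0$ for some $i\notin J$. Then $\mu_E\leq z_i/m$, and \eqref{eq:local} is proved.

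\emph{Conclusion.} The map $\ell_i:\Lambda\to\O_Y$ has kernel $p_i$, so $\sum_Ez_i\,E\cdot\alpha=\sigma-h(p_i)\leq\sigma$. Inserting \eqref{eq:local} in \eqref{eq:global} gives
\[\chi\geq(\rho-1)\sigma-2e+(q-n+1-\rho)\delta e-\frac{n-1+\rho}m\,\sigma.\]
This is the stated inequality.
\end{proof}

\begin{Cor}\label{cor:line}
Assume that the configuration is of line type and that $\rho\geq2$. Put $c=1-2/m$.
\begin{enumerate}
\item If $c\rho\geq1$, then $\chi\geq(\kappa-c\rho)e$.
\item If $m=3$ and $\rho=2$, then $\chi\geq(\kappa-6/7)e$.
\end{enumerate}
\end{Cor}
\begin{proof}
If $\sigma\geq e$, then $\chi\geq\kappa e$ by Proposition \ref{prop:first}(2). Otherwise, Proposition \ref{prop:line} and the bound $\rho\leq n-1$ give
\[\chi\geq\kappa e-\sigma-c\rho(e-\sigma).\]
This proves (1). In case (2) it reads $\chi\geq(\kappa-1)e+(e-\sigma)/3$. Multiply it by $6$ and add the inequality $\chi\geq\kappa e-2(e-\sigma)$ of Proposition \ref{prop:first}(2).
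\end{proof}

\section{Hyperbolicity of orbifold pairs}\label{sec:orb}
In the first three subsections we keep the conventions of Subsection \ref{ss:conv}.

\subsection{Multiplicity two}

\begin{Prop}\label{prop:two}
If $m=2$, then $\chi\geq(\kappa-r/2)e$. If moreover $q\geq3n+2$, then $\chi\geq e/2$.
\end{Prop}
\begin{proof}
Combine Proposition \ref{prop:first}(1) with \eqref{eq:rho}. For $q\geq3n+2$ we have $\kappa\geq n/2$.
\end{proof}

\subsection{Multiplicity at least four}

\begin{Prop}\label{prop:large}
Let $m\geq4$ and $c=1-2/m$. Either $\chi\geq(\kappa-cr)e$, or there are an integer $j\geq0$ with $2j+1\leq r$ and a two-dimensional subspace $\Lambda\subset V_K$ containing $x$ such that
\begin{equation}\label{eq:exc}
\chi\geq(\kappa-j-\delta)e+h(\Lambda)/2.
\end{equation}
\end{Prop}
\begin{proof}
Perform extensions as long as $\tau\geq2$. By Lemma \ref{lem:ops}, after some number $j$ of steps we reach a configuration of rank at most $1$, with invariants $\kappa'=\kappa-j$ and $\rho'\leq r-2j$. Its span lies in the original space $V_K$. As $c\geq1/2$, we have $\kappa'-c\rho'\geq\kappa-cr$.

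If $\rho'\geq2$, the first alternative holds by Lemma \ref{lem:rankone} and Corollary \ref{cor:line}(1). If $\rho'=0$, it holds by Proposition \ref{prop:first}(1). If $\rho'=1$, we obtain the first alternative from Proposition \ref{prop:first}(4), or the second from Proposition \ref{prop:first}(3).
\end{proof}

\begin{Cor}\label{cor:five}
If $m\geq5$ and $r\geq2$, then $\chi\geq(\kappa-cr)e$.
\end{Cor}
\begin{proof}
It suffices to check that $j+\delta\leq cr$ in \eqref{eq:exc}. If $r=2$, then $j=0$ and $\delta\leq2c$. If $r\geq3$, then
\[cr-j-\delta\geq(r-1)\Big(c-\frac12\Big)-\frac1m\geq1-\frac5m\geq0.\qedhere\]
\end{proof}

\begin{Cor}\label{cor:four}
If $m=4$ and $q\geq2n+1$, then $\chi\geq e/44$.
\end{Cor}
\begin{proof}
Here $\kappa\geq(2n-1)/4$, so $\kappa-r/2\geq(2\dim Y-1)/4$. The first alternative of Proposition \ref{prop:large} gives $\chi\geq e/4$. In the second, $\kappa-j-\delta\geq(\dim Y-1)/2$. We are left with the case where $Y$ is a curve and $\sigma=h(\Lambda)\leq2\chi$. If $e\leq2\sigma$, then $e\leq4\chi$. So we assume that $e>2\sigma$.

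At most $n$ of the hyperplanes pass through any point. Hence three of them, say the first three, meet the line $\Lambda$ at distinct points. The restrictions $d_{ij}$ of $\ell_i\wedge\ell_j$ to $\Lambda$ are non-zero sections of a line bundle of degree $\sigma$, and
\[d_{23}\,\ell_1(x)+d_{31}\,\ell_2(x)+d_{12}\,\ell_3(x)=0.\]
By Cramer's rule, $\min(t_1,t_2)\leq\ord d_{12}$ at each point of $Y$. So the three terms, which have degree $e+\sigma$, have at most $3\sigma$ common zeros, counted with multiplicity. The quotient of the first two is then a rational function of degree at least $e-2\sigma>0$. It takes the values $0,-1,\infty$ only at the zeros of the three terms.

Let $\nu$ be the number of points of $f^{-1}(H_1\cup H_2\cup H_3)$. The Riemann--Hurwitz formula gives
\[e-2\sigma\leq2g(Y)-2+\nu+3\sigma.\]
At each of these $\nu$ points we have $\mu_E\leq(t_1+t_2+t_3)/4$. Thus $2g(Y)-2+\nu\leq\chi+3e/4$, and $e/4\leq\chi+5\sigma\leq11\chi$.
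\end{proof}

\subsection{Multiplicity three}

\begin{Prop}\label{prop:three}
If $m=3$ and $q=2n+2$, then $\chi\geq e/7$.
\end{Prop}
\begin{proof}
We have $\kappa=(n+1)/3$. So \eqref{eq:rho} gives
\begin{equation}\label{eq:inv}
\kappa\geq\frac{\rho+2}3,\qquad q\leq2n+2.
\end{equation}
By Lemma \ref{lem:ops}, these inequalities are preserved by the deletion of $j$ when $\pi_j$ has rank at least $2$, and by an extension when $\tau\geq3$. Both operations lower $\rho$. We may therefore assume that \eqref{eq:inv} holds, that every $\pi_j$ has rank at most $1$, and that $\tau\leq2$.

If $\rho\leq1$, Proposition \ref{prop:first}(1) gives $\chi\geq e/3$. If $\rho=2$ and the configuration is not of line type, then $\tau=2$ by Lemma \ref{lem:rankone}. One extension brings $\rho$ down to $0$, so $\chi\geq(\kappa-1)e\geq e/3$.

In the remaining cases, either $\rho=2$ and the configuration is of line type, or $\rho\geq3$ and $q<2n+\rho$. By Proposition \ref{prop:plane}, at most one deletion leads to a configuration of line type. If a deletion is needed, it lowers $\rho$ by $1$ and $\kappa$ by $2/3$. The resulting invariants thus satisfy $\rho'\geq2$ and $\kappa'\geq(\rho'+1)/3$. Corollary \ref{cor:line} gives $\chi\geq e/3$ if $\rho'\geq3$, and $\chi\geq e/7$ if $\rho'=2$.
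\end{proof}

\subsection{Construction of obstruction curves}

\begin{Prop}\label{prop:curves}
Let $n\geq2$, and consider any arrangement of $q<q(n,m)$ hyperplanes in general position. There are a non-constant map $f:\P^1\to\P^n$ and a finite set $\Sigma\subset\P^1$, with $(1-1/m)|\Sigma|\leq2$, such that each $f^*\ell_i$ is either identically zero or has all its zeros outside $\Sigma$ of order divisible by $m$. For $m=\infty$, this means that there are no such zeros.
\end{Prop}
\begin{proof}
Adding hyperplanes, we may assume that $q=q(n,m)-1$. For $m\geq3$, take the line joining the points $H_1\cap\dots\cap H_n$ and $H_{n+1}\cap\dots\cap H_{2n}$. It meets $D$ in two points if $q=2n$, and in three points if $q=2n+1$.

Let $m=2$ and $q=3n+1$. The forms $\ell_1,\dots,\ell_{3n-1}$ satisfy $2n-2$ independent linear relations. Substituting $X_i^2$ for $\ell_i$, we obtain $2n-2$ quadrics in $\P^{3n-2}$. By \cite[Th\'eor\`eme 2.1]{DM98}, the intersection of $s$ quadrics in $\P^M$ contains a line when $2(M-1)\geq3s$ and $M\geq s+2$. Both inequalities hold here. Such a line gives a map $f:\P^1\to\P^n$ with $\deg f^*H=2$, for which $f^*\ell_i$ is a square for $i\leq3n-1$. The last two hyperplanes contribute at most four points to $\Sigma$.
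\end{proof}

\begin{Theo}\label{thm:main}
Let $n\geq2$. For a generic arrangement, the four conditions of Theorem A are equivalent.
\end{Theo}
\begin{proof}
Assume (1), and let $f:Y\to\P^n$ be as in Definition \ref{def:induced}. Suppose that exactly $j$ hyperplanes contain $f(Y)$. The others induce a generic arrangement on their intersection $\P^{n-j}$, and $q-j\geq q(n-j,m)$. So we may assume that $f(Y)\not\subset D$; the estimates above allow $n=1$. Removing hyperplanes or lowering $m$ does not increase $\Delta_Y$. So we may also assume that $m\leq4$ and $q=q(n,m)$. By Propositions \ref{prop:two} and \ref{prop:three} and Corollary \ref{cor:four}, we have $\chi\geq e/44$ for every choice of $\alpha$. This is (4).

Condition (4) implies (2). It also implies (3), because $f^*H$ is big. Finally, if (1) fails, the curve of Proposition \ref{prop:curves} satisfies $\deg(K_{\P^1}+\Delta_{\P^1})\leq-2+(1-1/m)|\Sigma|\leq0$. So (2) and (3) fail.
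\end{proof}

\begin{Rk}\label{rk:sharp}
The same curves give equality in Theorem B. For $m\geq5$, $n\geq3$ and $q\geq2n$, the line above has $\chi=(q-2n+2)\delta-2=\kappa-c(n-1)$.

For $m=2$ and $q\geq3n-1$, choose $f$ over the algebraic closure of the field of coefficients of $\ell_1,\dots,\ell_{3n-1}$. With respect to these hyperplanes alone it has $\chi=-2$. So it lies in none of them, since Proposition \ref{prop:two} gives $\chi\geq0$ on their proper strata. By genericity, each further hyperplane contributes two new points. Hence $e=2$ and $\chi=q-3n-1=(\kappa-(n-1)/2)e$.
\end{Rk}

\section{Applications}\label{sec:app}
\subsection{Algebraic hyperbolicity of Fermat covers}
Let $n\geq2$, let $m$ be finite and let $q\geq n+2$. The forms $\ell_i$ embed $\P^n$ linearly in $\P^{q-1}$. The Fermat cover $\pi:X\to\P^n$ is the inverse image of this subspace under the map $[X_i]\mapsto[X_i^m]$. A very general intersection of $s$ diagonal hypersurfaces of degree $m$ in $\P^{n+s}$ is the Fermat cover of a generic arrangement with $q=n+s+1$.

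\begin{Theo}\label{thm:fermat}
\begin{enumerate}
\item Assume that the arrangement is generic and that $q\geq q(n,m)$. For every resolution $Y$ of a positive-dimensional subvariety of $X$, the class $K_Y-\frac m{44}\O_Y(1)$ is pseudo-effective. In particular $Y$ is of general type, and a curve of degree $d$ and geometric genus $g$ in $X$ satisfies $2g-2\geq md/44$.
\item If $q<q(n,m)$, then $X$ contains a rational or elliptic curve, for every arrangement in general position.
\end{enumerate}
\end{Theo}
\begin{proof}
(1) Let $f:Y\to\P^n$ be induced by $\pi$. All the $t_i$ are divisible by $m$, so $\Delta_Y=0$. Moreover $f^*H=\O_Y(m)$. Apply Theorem \ref{thm:main}.

(2) Take $f$ and $\Sigma$ as in Proposition \ref{prop:curves}, and let $C$ be the normalization of a component of $(\P^1\times_{\P^n}X)_{\mathrm{red}}$. Its function field is obtained by adjoining $m$-th roots of the quotients of the non-zero $f^*\ell_i$. So $C\to\P^1$ is unramified outside $\Sigma$, and its ramification indices divide $m$. By the Riemann--Hurwitz formula, $C$ has genus at most $1$.
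\end{proof}

\subsection{Entire curves}
We use the following recent result.

\begin{Theo}[Guo--Hou--Xie, Theorem 1.1 in \cite{GHX26b}]\label{thm:GHX}
Every entire curve in a smooth complex projective surface of general type is contained in a rational or elliptic curve.
\end{Theo}

\begin{Cor}\label{cor:surfaces}
Let $X$ be the Fermat cover of a generic arrangement. If $q<q(n,m)$, then $X$ is not Kobayashi-hyperbolic. If $q\geq q(n,m)$, then the Zariski closure of any non-constant entire curve in $X$ is of general type and has dimension at least $3$. In particular, for $n=2$, the surface $X$ is Kobayashi-hyperbolic if and only if $q\geq q(2,m)$.
\end{Cor}
\begin{proof}
The first assertion follows from Theorem \ref{thm:fermat}(2). Assume that $q\geq q(n,m)$. An entire curve lifts to a Zariski-dense entire curve in a resolution of its Zariski closure, and this resolution is of general type by Theorem \ref{thm:fermat}(1). It cannot be a curve, by uniformization, nor a surface, by Theorem \ref{thm:GHX}. For $n=2$ there is thus no entire curve, and $X$ is Kobayashi-hyperbolic by Brody's theorem (see \cite{Kob98}).
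\end{proof}

\end{document}
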